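\documentclass[prd,preprint,groupedaddress]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Double shadow and quasinormal modes of a 4D Einstein-Gauss-Bonnet black hole at finite and critical Weyl coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we connect the double shadow of a 4D Einstein-Gauss-Bonnet black hole with the quasinormal modes (QNMs) of photons coupled to the Weyl tensor. For this black hole the connection was known only at vanishing Weyl coupling $\lambda$. We work exactly in $\lambda$ and in the Gauss-Bonnet constant $\alpha$. For $0\le\alpha\le M^2$ and every $\lambda$ for which the field equations are regular and hyperbolic, we prove that each polarization has exactly one photon sphere. We then prove that its least damped high-frequency QNMs satisfy ${\rm Re}\,\omega=(l+1/2)/R+O(1/l)$, where $R$ is its own shadow radius. As $\lambda$ tends to the upper end of its range, the QNMs of each fixed multipole condense onto a real half-line. For $0\le\alpha\le8M^2/9$ the axial half-line starts exactly at $\omega^2=l(l+1)/R^2+\kappa^2$, where $R$ is the limiting shadow radius and $\kappa$ the surface gravity. For the Schwarzschild black hole this is $\omega=(l+1/2)/R$ at every $l\ge1$. We also find exact couplings beyond which a small $\alpha>0$ enlarges the inner shadow, and show that a stable photon sphere can appear for $\alpha<0$.
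\end{abstract}

\maketitle

\section{Introduction}

The shadow of a black hole records which light rays are captured \cite{synge}, so it depends on the law of light propagation as well as on the metric. Drummond and Hathrell \cite{dh} showed that vacuum polarization couples photons to curvature and makes the vacuum birefringent. For a coupling to the Weyl tensor, Chen and Jing obtained the wave equations \cite{cj13} and the strong lensing \cite{cj15} of a Schwarzschild black hole, and Huang \emph{et al.} \cite{huang} found that the two polarizations cast different shadows. Recently Wan and Wu \cite{wanwu} computed the Schwarzschild shadows and cross sections numerically at finite coupling.

The unstable light rays also govern the quasinormal modes (QNMs) at large multipole number $l$ \cite{cardoso}. This leads to the relation ${\rm Re}\,\omega\simeq l/R$ with the shadow radius $R$ \cite{jusufi,cuadros}, which can fail when a field does not follow the null cone of the metric \cite{ks}. For Weyl-coupled photons, Kanai \cite{kanai} evaluated the eikonal frequencies from the effective metrics of Schwarzschild and Reissner-Nordstr\"om black holes to first order in the couplings. Garcia-Saenz \emph{et al.} \cite{gsh} computed Schwarzschild QNMs numerically for the Horndeski vector coupling, which reduces to the Weyl coupling in vacuum. They left open how the modes behave arbitrarily close to the critical couplings.

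Our background is the 4D Einstein-Gauss-Bonnet (EGB) black hole of Ref.~\cite{glavan}, which also solves the regularized versions of the theory \cite{lupang,fernandes,aoki}. The closest earlier work is that of Liu \emph{et al.} \cite{liu}. They computed its double shadow numerically for $0<\alpha\le M^2$ and $|\lambda|\le0.2M^2$, and related the shadow to scalar QNMs at $\lambda=0$. Our aim is to establish the connection for both shadows on the whole admissible range of $\lambda$, including its ends. The main results are the uniqueness of the photon spheres, the large-$l$ spectrum (\ref{eq:qnm}), and the relations (\ref{eq:edge1})--(\ref{eq:edge3}), which are exact at every $l$. The last of these also address the question of Ref.~\cite{gsh} for a massless field. Throughout, the photon is a test field and its Lagrangian is treated as an exact classical model.

In Sec.~\ref{s2} we derive the wave equations. In Sec.~\ref{s3} we determine the photon spheres and the shadow radii. Sec.~\ref{s4} treats the QNMs at large $l$, and Sec.~\ref{s5} connects them with the shadows, first at fixed coupling and then in the critical limit. Sec.~\ref{s6} contains our conclusions.

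\section{WAVE EQUATIONS FOR THE WEYL-COUPLED PHOTONS}\label{s2}

We write the 4D EGB metric as
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-r^2\psi,\qquad \psi+\alpha\psi^2=g\equiv\frac{2M}{r^3},
\end{equation}
on the branch with a Schwarzschild limit. It is convenient to introduce
\begin{equation}
s=1+2\alpha\psi=\sqrt{1+\frac{8\alpha M}{r^3}},\qquad P(s)=s^4-2s^2+9 .
\end{equation}
The horizon is at $r_+=M+\sqrt{M^2-\alpha}$, and $\psi$ decreases from $\psi_+=r_+^{-2}$ to $0$ in the exterior. In terms of $\sigma=s(r_+)$,
\begin{equation}
r_+=\frac{4M}{\sigma+1},\qquad \frac{\alpha}{M^2}=\frac{8(\sigma-1)}{(\sigma+1)^2},\qquad \kappa=\frac{3-\sigma}{4\sigma r_+},
\end{equation}
where $\kappa$ is the surface gravity. Unless stated otherwise $0\le\alpha\le M^2$, so $1\le s<3$ for $r>r_+$. A prime always denotes $d/d\psi$.

In the static orthonormal frame the Weyl tensor has one independent component, $C_{0101}=-2a$, with
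\begin{equation}
a=\frac1{12}\frac{d}{dr}\Big(r^2\frac{d\psi}{dr}\Big)=\frac{g(s^2+3)}{8s^3}.
\end{equation}
Splitting the fields into radial and tangential parts, the Lagrangian becomes
\begin{gather}
-\tfrac14F_{\mu\nu}F^{\mu\nu}-\lambda C^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}
=\tfrac12\epsilon_\parallel(E_\parallel^2-B_\parallel^2)+\tfrac12\epsilon_\perp(E_\perp^2-B_\perp^2),\\
\epsilon_\parallel=1+16\lambda a,\qquad \epsilon_\perp=1-8\lambda a .
\end{gather}
The sign in front of $\lambda$ depends on the curvature convention. We have chosen it so that $\lambda$ is the coupling that appears in the effective metrics of Ref.~\cite{liu}.

For an axial potential with amplitude $\phi(t,r)$ and multipole $l\ge1$, integration over the sphere gives an action proportional to
\begin{equation}\label{eq:action}
\int dt\,dx\Big[\epsilon_\perp(\phi_t^2-\phi_x^2)-l(l+1)\frac{f}{r^2}\epsilon_\parallel\phi^2\Big],\qquad dx=\frac{dr}{f}.
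\end{equation}
The polar sector follows by electromagnetic duality, as in Ref.~\cite{mss}. Let $\mathcal G$ be the two-form obtained by multiplying $F_{01},F_{23}$ by $\epsilon_\parallel$ and the other components by $\epsilon_\perp$. The field equations are $dF=d{*\mathcal G}=0$. Hence $*\mathcal G$ has the opposite parity to $F$ and obeys the same equations with both $\epsilon$'s inverted. Let $j=+1$ label the axial sector and $j=-1$ the polar one. With $\phi=e^{-i\omega t}\epsilon_\perp^{-j/2}\Psi$ we obtain
\begin{gather}
\Psi_{xx}+(\omega^2-V_j)\Psi=0,\qquad V_j=l(l+1)U_j+\epsilon_\perp^{-j/2}\big(\epsilon_\perp^{j/2}\big)_{xx},\label{eq:master}\\
U_j=uW_j,\qquad u=\frac f{r^2},\qquad W_j=\Big(\frac{\epsilon_\parallel}{\epsilon_\perp}\Big)^j .
\end{gather}
At $\alpha=0$ these are the equations of Ref.~\cite{cj13}. Their rays are the null geodesics of $-f\,dt^2+dr^2/f+r^2W_j^{-1}d\Omega^2$. These are the effective metrics of Ref.~\cite{liu}, where $j=+1$ is called PPN and $j=-1$ is called PPL.

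Since $a'=P/(16s^4)>0$, the largest value of $a$ is its horizon value $a_+$. Both $\epsilon$'s are therefore positive on $r\ge r_+$ exactly when
\begin{equation}\label{eq:window}
\lambda_-<\lambda<\lambda_+,\qquad \lambda_+=\frac1{8a_+}=\frac{2\sigma^3r_+^2}{(\sigma+1)(\sigma^2+3)},\qquad \lambda_-=-\frac{\lambda_+}2 .
\end{equation}
At $\alpha=0$ this is the known range $-M^2/2<\lambda<M^2$ \cite{cj13,bj}. Beyond either end $W_j$ is negative in a layer outside the horizon, and the evolution is not hyperbolic. Inside the range the energy of (\ref{eq:action}) and of its dual is positive, so no mode has ${\rm Im}\,\omega>0$.

\section{PHOTON SPHERES AND SHADOW RADII}\label{s3}

A ray with impact parameter $R$ obeys $(dx/dt)^2=1-R^2U_j$. The photon spheres are thus the critical points of $U_j$, and the shadow radius is $R_j=(\max U_j)^{-1/2}$. We first show that there is only one critical point.

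Put $y=r^{-2}=(g/2M)^{2/3}$, so that $u=y-\psi$, and let $\chi=3M/(rs)$. Using $g'=s$, $s'=2\alpha$ and $4\alpha g=s^2-1$, one finds
\begin{gather}
y'=\frac{2ys}{3g}=\frac1\chi,\qquad y''=\frac{y(s^2-3)}{9g^2},\qquad y'''=\frac{ys(9-s^2)}{27g^3},\label{eq:y}\\
a''=\frac{\alpha(s^2-9)}{2s^5},\qquad a'a'''-a''^2=\frac{\alpha^2(81-45s^2+47s^4-3s^6)}{16s^{10}} .\label{eq:a}
\end{gather}
For $s<3$ the last polynomial exceeds $81-45s^2+20s^4>0$. So in the exterior $y'''>0$, $a$ is concave, and $a'$ is log-convex.

Define $w=(1+c_1a)/(1-c_2a)$, where $(c_1,c_2)=(16\lambda,8\lambda)$ for $\lambda\ge0$ and $(8|\lambda|,16|\lambda|)$ for $\lambda<0$. The range (\ref{eq:window}) is $c_2a_+<1$. The two potentials are $U_{\rm in}=uw$, for $j\lambda>0$, and $U_{\rm out}=u/w$, for $j\lambda<0$. They give the inner and the outer shadow, and both vanish at $\psi=0$ and $\psi=\psi_+$.

For the inner shadow we write
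\begin{equation}\label{eq:split}
\ln U_{\rm in}=\ln\frac{u}{\psi_+-\psi}+\ln(1+c_1a)-\ln\frac{1-c_2a}{\psi_+-\psi}.
\end{equation}
With $\psi_\zeta=\psi+\zeta(\psi_+-\psi)$, the two quotients are
\begin{equation}
\frac{u}{\psi_+-\psi}=\int_0^1\big[1-y'(\psi_\zeta)\big]d\zeta,\qquad
\frac{1-c_2a}{\psi_+-\psi}=\frac{1-c_2a_+}{\psi_+-\psi}+c_2\int_0^1a'(\psi_\zeta)\,d\zeta .
\end{equation}
The first is positive, and its second derivative is negative because $y'''>0$. The second is log-convex, since sums and integrals of log-convex functions are log-convex. The function $1+c_1a$ is positive and concave. Therefore
\begin{equation}\label{eq:concave}
(\ln U_{\rm in})''<0\qquad\text{for }0<\psi<\psi_+ ,
\end{equation}
and $U_{\rm in}$ has a single critical point, a nondegenerate maximum. The argument includes $\lambda=0$, and (\ref{eq:concave}) remains true when $c_2a_+=1$.

For the outer shadow we use $a$ as the variable. At a critical point,
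\begin{equation}\label{eq:outer}
u_a=U_{\rm out}w_a>0,\qquad w\,(U_{\rm out})_{aa}=u_{aa}-U_{\rm out}w_{aa}\le u_{aa}.
\end{equation}
Since $u'=(1-\chi)/\chi$, the first relation gives $\chi<1$. By Eqs.~(\ref{eq:y}) and (\ref{eq:a}), $u_{aa}<0$ at such a point is equivalent to
\begin{equation}\label{eq:ineq}
(3-s^2)P>12(9-s^2)(s^2-1)(1-\chi).
\end{equation}
The condition $\alpha\le M^2$ gives $s^2-1\le\frac8{27}\chi^3s^3$. With $\chi<1$ this implies $(s-3)(8s^2-3s-9)>0$, and so $s<4/3$. As $P\ge8$, the left side of (\ref{eq:ineq}) is at least $88/9$. As $\chi^3(1-\chi)\le27/256$, the right side is at most $3s^3<64/9$. Hence every critical point of $U_{\rm out}$ is a nondegenerate maximum, and there can be only one.

We have proved the following. \emph{For $0\le\alpha\le M^2$ and $\lambda_-<\lambda<\lambda_+$, each polarization has exactly one photon sphere $r_{ps}$, and it is a nondegenerate maximum of $U_j$.}

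The photon sphere equation can be solved in parametric form. It reads
\begin{equation}
\frac{24\lambda a}{\epsilon_\parallel\epsilon_\perp}=q,\qquad q\equiv-j\,\frac{au'}{a'u}=j\,\frac{4s^2(s^2+3)(\chi-1)}{3Pf},
\end{equation}
which is quadratic in $\lambda$. The root with positive $\epsilon$'s gives
\begin{equation}\label{eq:param}
\lambda=\frac{q}{4a\big[3-q+\sqrt{(3-q)^2+8q^2}\big]},\qquad R_j=\frac{r}{\sqrt{fW_j}},\qquad r=r_{ps}.
\end{equation}
For example, $j=-1$, $\alpha=M^2$ and $r=2.622M$ give $\lambda\approx0.2M^2$ and $R\approx5.142M$, in agreement with Table I of Ref.~\cite{liu}.

Because $U_j$ is stationary at $r_{ps}$, parameter derivatives of $R_j$ can be taken at fixed $r$. Thus
\begin{equation}\label{eq:dlambda}
\partial_\lambda\ln R_j=-\frac{12ja}{\epsilon_\parallel\epsilon_\perp},
\end{equation}
so $R_{PPL}$ increases and $R_{PPN}$ decreases on the whole range. The function $a/(\epsilon_\parallel\epsilon_\perp)$ increases with $a$, so $\partial_r\partial_\lambda\ln U_j$, and hence $\partial_\lambda r_{ps}$, has the sign of $-j$. Next, evaluate $U_{+1}U_{-1}=u^2$ at the uncoupled photon sphere, which is not a critical point of either potential when $\lambda\neq0$. This gives
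\begin{equation}\label{eq:product}
R_{PPL}R_{PPN}<R_0^2\qquad(\lambda\ne0),
\end{equation}
where $R_0$ is the shadow radius at $\lambda=0$.

For the dependence on $\alpha$ we use $\partial_\alpha f=r^2\psi^2/s$ and $\partial_\alpha\ln a=-2g(9+s^2)/[s^2(s^2+3)]$. Eliminating $\lambda$ with the photon sphere equation, we get
\begin{equation}\label{eq:dalpha}
\partial_\alpha\ln R_j=-\frac{8M}{3r^3f}\Big[\frac{\chi}{(1+s)^2}+\frac{(1-\chi)(9+s^2)}{P}\Big]_{r=r_{ps}} .
\end{equation}
The outer photon sphere has $\chi<1$, so the outer shadow always shrinks as $\alpha$ grows. The inner one need not. At $\alpha=0$ the bracket equals $5/4-\chi$, which is negative for $r_{ps}<12M/5$. At $r=12M/5$ one has $q=j$. By Eq.~(\ref{eq:param}) and the monotonicity of $r_{ps}$, we conclude that $\partial_\alpha R_j>0$ at $\alpha=0$ exactly when
\begin{equation}\label{eq:reversal}
\lambda>\tfrac{108}{125}(\sqrt3-1)M^2\quad\text{(PPN)},\qquad \lambda<-\tfrac{108}{125}(\sqrt6-2)M^2\quad\text{(PPL)}.
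\end{equation}
These thresholds, about $0.632M^2$ and $-0.388M^2$, lie inside (\ref{eq:window}). The decrease with $\alpha$ observed in Ref.~\cite{liu} for $|\lambda|\le0.2M^2$ therefore does not extend to all couplings.

We now let $\lambda\to\lambda_\pm$ with $\alpha<M^2$. Then $U_{\rm in}$ increases pointwise to $U_c=u(1+c_1a)/(1-a/a_+)$, with $c_1a_+=2$ at $\lambda_+$ and $c_1a_+=1/2$ at $\lambda_-$. The limit does not vanish at the horizon. Call its horizon value $R_c^{-2}$. Using $\chi(r_+)=3(\sigma+1)/(4\sigma)$, we find
\begin{equation}\label{eq:Rc}
R_c^2(\lambda_+)=\frac{r_+^2P(\sigma)}{\sigma(3-\sigma)(\sigma^2+3)},\qquad R_c^2(\lambda_-)=2R_c^2(\lambda_+).
\end{equation}
The slope at the horizon is $(\ln U_c)'=u''/(2u')-a''/(2a')+ma'/a$, where $m=2/3$ at $\lambda_+$ and $m=1/3$ at $\lambda_-$. Multiplied by $g(r_+)$, it equals
\begin{equation}\label{eq:D}
D_m(\sigma)=\frac{3-\sigma^2}{3(3-\sigma)}+\frac{(\sigma^2-1)(9-\sigma^2)}{\sigma P(\sigma)}+\frac{mP(\sigma)}{2\sigma(\sigma^2+3)} .
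\end{equation}
By (\ref{eq:concave}), $\sup U_c$ is the horizon value if and only if $D_m\ge0$. For $1\le\sigma\le\sqrt3$ all three terms are nonnegative. For $\sqrt3\le\sigma\le2$ the first is at least $-1/3$ and the second is at least $12/34$. Hence
\begin{equation}\label{eq:limit}
R_{\rm in}\to R_c\quad\text{as }\lambda\to\lambda_\pm,\qquad\text{for }0\le\alpha\le\tfrac89M^2 .
\end{equation}
Some exact values are listed in Table~\ref{t1}.

\begin{table}
\centering
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$\sigma$&$\alpha/M^2$&$r_+/M$&$\lambda_+/M^2$&$R_c^2(\lambda_+)/M^2$&$\kappa M$\\
\hline
$1$&$0$&$2$&$1$&$4$&$1/4$\\
$3/2$&$16/25$&$8/5$&$1152/875$&$1088/525$&$5/32$\\
$2$&$8/9$&$4/3$&$256/189$&$136/63$&$3/32$\\
\hline\hline
\end{tabular}
\caption{The upper critical coupling, the limiting PPN shadow radius and the surface gravity.}
\label{t1}
\end{table}

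Finally, the assumption $\alpha\ge0$ cannot simply be dropped from the uniqueness statement. Take $-8M^2<\alpha\le-40M^2/9$, that is, $0<\sigma\le1/5$. Eqs.~(\ref{eq:window}), (\ref{eq:Rc}) and (\ref{eq:D}) still hold, and
\begin{equation}
D_{2/3}=\frac{3-\sigma^2}{3(3-\sigma)}+\frac{\sigma(\sigma^6-7\sigma^4+43\sigma^2+27)}{3(\sigma^2+3)P(\sigma)}>0 .
\end{equation}
So at $\lambda_+$ the potential $U_c$ first decreases outward from its horizon value $R_c^{-2}\le\sigma/r_+^2$. At the radius where $s=3/5$, however,
\begin{equation}
r_+^2U_c>r_+^2u=\Big(\frac{1-s^2}{1-\sigma^2}\Big)^{2/3}-\frac{1-s}{1-\sigma}\ge\Big(\frac{16}{25}\Big)^{2/3}-\frac12>\frac15\ge\sigma .
\end{equation}
There are thus radii $r_+<r_1<r_2<r_3$ with $U_c(r_2)$ smaller than both $U_c(r_1)$ and $U_c(r_3)$. The same inequalities hold for $U_{\rm in}$ when $\lambda$ is slightly below $\lambda_+$, and $U_{\rm in}$ vanishes at both ends. The PPN photons then have at least three photon spheres, one of which is stable.

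\section{QNMs OF THE COUPLED ELECTROMAGNETIC FIELD}\label{s4}

We return to $0\le\alpha\le M^2$, fix $\lambda$ in (\ref{eq:window}), and drop the label $j$. A QNM is a zero of the Wronskian of the solutions of Eq.~(\ref{eq:master}) that behave as $e^{\mp i\omega x}$ for $x\to\mp\infty$, continued analytically from ${\rm Im}\,\omega>0$. A local WKB expansion does not show that such modes exist or that no others are less damped. We therefore use the complex scaling method for barrier-top resonances \cite{bcd,sjostrand}, which was applied to Schwarzschild black holes in Ref.~\cite{sbz}. The global input it needs is the uniqueness proved in Sec.~\ref{s3}. We give the argument in full because our potential also has a subleading term.

Place the photon sphere at $x=0$, and set
\begin{equation}
L=l+\tfrac12,\quad h=\frac1L,\quad Q=V-L^2U,\quad U_0=U(0)=R^{-2},\quad b^2=-\tfrac12U_{xx}(0).
\end{equation}
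The function $Q$ is independent of $l$, and $\gamma=bR$ is the Lyapunov exponent of the photon sphere in the time $t$.

Near infinity, $x$ equals $r+2M\ln r$ plus an analytic function of $1/r$. Near a nondegenerate horizon, $r$ is analytic in $e^{2\kappa x}$. Near the extremal horizon, $x$ is a simple pole in $r-r_+$ plus a logarithm plus an analytic function. In each case $r(x)$ extends to a cone. So $U$ and $Q$ are holomorphic in a region $|{\rm Im}\,x|<\theta_0(1+|{\rm Re}\,x|)$, where they decay at least as $|x|^{-2}$.

For small $\theta>0$ and $-\theta<\arg\omega<\pi/2$, the QNM boundary conditions mean decay at both ends of the line $x=e^{i\theta}z$, $z\in\mathbb R$. Thus $\omega$ is a QNM exactly when $\mathcal E=h^2\omega^2$ is an eigenvalue of
\begin{equation}
H=-h^2e^{-2i\theta}\partial_z^2+U_\theta(z)+h^2Q(e^{i\theta}z),\qquad U_\theta(z)=U(e^{i\theta}z),
\end{equation}
on $L^2(\mathbb R)$. Fix $0<\eta<1$ and $K>0$, and consider the strip
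\begin{equation}\label{eq:strip}
{\rm Re}\,\omega\ge\eta L/R,\qquad -K\le{\rm Im}\,\omega\le0 .
\end{equation}
For large $l$ it lies in the above sector, and ${\rm Re}\,\mathcal E\ge\mathcal E_1\equiv\eta^2U_0/2$ on it. Below, $c$ and $C$ are positive constants independent of $h$.

Since $\partial_\theta U_\theta=ixU_x$ tends to zero at infinity, there is a $Z$ such that, for all small $\theta$,
\begin{equation}\label{eq:far}
|U_\theta|\le\tfrac12\mathcal E_1,\qquad|{\rm Im}\,U_\theta|\le\tfrac14\mathcal E_1\sin\theta\qquad(|z|\ge Z).
\end{equation}
On $|z|\le Z+1$ we have $U_\theta=U(z)+i\theta zU_x(z)+O(\theta^2z^2)$, and Sec.~\ref{s3} gives $zU_x(z)\le-cz^2$. Fixing $\theta$ small enough, we obtain
\begin{equation}\label{eq:near}
-{\rm Im}\,U_\theta\ge cz^2,\qquad U_0-{\rm Re}\,U_\theta\ge cz^2\qquad(|z|\le Z+1).
\end{equation}

We first show that all modes in the strip lie near the top of the barrier. Let $\varphi(z)$ be smooth and constant at large $|z|$, with $|\varphi|\le\theta$. Multiply $(H-\mathcal E)\Psi=0$ by $ie^{i\varphi}\bar\Psi$, integrate, and take the real part. The kinetic term gives $h^2\int\sin(2\theta-\varphi)|\Psi_z|^2$. It absorbs the term containing $\varphi_z$ at the cost of $Ch^2\int|\Psi|^2$. What remains is
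\begin{equation}\label{eq:G}
\int G|\Psi|^2\le\big(|{\rm Im}\,\mathcal E|+Ch^2\big)\int|\Psi|^2,\qquad
G=\sin\varphi\,{\rm Re}(\mathcal E-U_\theta)-\cos\varphi\,{\rm Im}\,U_\theta .
\end{equation}
If ${\rm Re}\,\mathcal E\ge U_0$, take $\varphi=\theta$. Then (\ref{eq:far}) and (\ref{eq:near}) give
\begin{equation}\label{eq:G1}
G\ge\sin\theta\,({\rm Re}\,\mathcal E-U_0)+c\min(z^2,1).
\end{equation}
If $\mathcal E_1\le{\rm Re}\,\mathcal E\le U_0$, choose a small $z_0$ and let $\varphi$ be nondecreasing in $|z|$, equal to $-\theta$ for $|z|\le z_0$, to $0$ for $2z_0\le|z|\le Z$, and to $\theta$ for $|z|\ge Z+1$. For $|z|\le2z_0$,
\begin{equation}
G=|\sin\varphi|\,(U_0-{\rm Re}\,\mathcal E)+b^2z^2\sin(2\theta-|\varphi|)+O(z^3).
\end{equation}
For $|z|\ge2z_0$, (\ref{eq:far}) and (\ref{eq:near}) give $G\ge c$. In both cases, therefore, $G\ge c\,|{\rm Re}\,\mathcal E-U_0|$ on the whole line. In the strip $|{\rm Im}\,\mathcal E|\le CKh|\mathcal E|^{1/2}$, so (\ref{eq:G}) forces $\mathcal E=U_0+O(h)$.

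We next count the eigenvalues in this region. Put $z=\sqrt h\,\xi$ and
\begin{equation}
T_h=1+ie^{i\theta}\,\frac{H-U_0}{h},\qquad T_0=1+ie^{i\theta}H_0,\qquad H_0=-e^{-2i\theta}\partial_\xi^2-b^2e^{2i\theta}\xi^2 .
\end{equation}
The complex oscillator $H_0$ has compact resolvent, its eigenvalues $-i(2n+1)b$ are algebraically simple, and $(1+\xi^2)T_0^{-1}$ is bounded \cite{davies,boulton}. Let $\Lambda_h=\min(\sqrt{1+\xi^2},h^{-1/2})$. Eq.~(\ref{eq:G1}) with $\mathcal E=U_0$ shows that ${\rm Re}\langle\Phi,T_h\Phi\rangle\ge c\|\Lambda_h\Phi\|^2$, and the same holds for the adjoint. Hence $T_h$ is invertible and $\|T_h^{-1}\Lambda_h\|\le C$.

The difference $T_h-T_0$ is multiplication by a function bounded by $C\sqrt h\,\Lambda_h(1+\xi^2)$. This follows from Taylor's formula for $|\xi|\le h^{-1/2}$ and from the boundedness of $U$ and $Q$ elsewhere. Therefore
\begin{equation}
\|T_h^{-1}-T_0^{-1}\|=\|T_h^{-1}(T_0-T_h)T_0^{-1}\|\le C\sqrt h .
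\end{equation}
Norm convergence of resolvents implies convergence of the spectrum in bounded sets and of the spectral projections \cite{kato}. So in any bounded set $(H-U_0)/h$ has, for small $h$, one simple eigenvalue near each $-i(2n+1)b$ and no other spectrum.

It remains to expand these eigenvalues. Rayleigh-Schr\"odinger theory in $\sqrt h$ gives, for any $N$, a polynomial times a Gaussian $\Phi_N$ with $\|(H-\mathcal E_N)\Phi_N\|=O(h^N)$. The rank-one spectral projection $\Pi_h$ is uniformly bounded and $\|\Pi_h\Phi_N\|\ge c$. Applying it gives $\mathcal E=\mathcal E_N+O(h^N)$. Odd powers of $\sqrt h$ cancel by parity. The series has real coefficients in $ih$, because replacing $h^2$ by $-h^2$ turns the barrier into a real well. With $\nu=n+1/2$, its first terms are the standard ones \cite{iw},
\begin{gather}
\mathcal E=U_0-2i\nu bh+e_nh^2+O(h^3),\\
e_n=\Big[Q+\frac{U_{xxxx}}{8U_{xx}}\Big(\nu^2+\frac14\Big)-\frac{7+60\nu^2}{288}\Big(\frac{U_{xxx}}{U_{xx}}\Big)^2\Big]_{x=0}.
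\end{gather}

Taking the square root, we arrive at the following result. \emph{Let $0\le\alpha\le M^2$ and $\lambda_-<\lambda<\lambda_+$, and let $K/\gamma$ not be a half-integer. For all sufficiently large $l$, the QNMs of either polarization in the strip (\ref{eq:strip}) consist of one mode for each $n\ge0$ with $\nu\gamma<K$, and}
\begin{equation}\label{eq:qnm}
{\rm Re}\,\omega_{ln}=\frac{L}{R}+\frac{R\,(e_n+\nu^2\gamma^2)}{2L}+O(L^{-3}),\qquad
{\rm Im}\,\omega_{ln}=-\nu\gamma+O(L^{-2}).
\end{equation}
For $\alpha=\lambda=0$ this gives $3\sqrt3M\,{\rm Re}\,\omega=L-(115/432+5\nu^2/36)/L+\dots$, which is the known expansion \cite{do}.

\section{CONNECTION BETWEEN THE DOUBLE SHADOW AND QNMs}\label{s5}

Eq.~(\ref{eq:qnm}) extends the connection of Ref.~\cite{liu} to every admissible coupling:
\begin{equation}\label{eq:connection}
R_{PPN}=\lim_{l\to\infty}\frac{l+1/2}{{\rm Re}\,\omega_{ln}^{\rm axial}},\qquad
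R_{PPL}=\lim_{l\to\infty}\frac{l+1/2}{{\rm Re}\,\omega_{ln}^{\rm polar}},
\end{equation}
with errors of order $l^{-2}$. The scalar modes used there do not depend on $\lambda$, which is why they reproduce only $R_0$. By (\ref{eq:product}), for $\lambda\ne0$ and large $l$ the geometric mean of the axial and polar frequencies exceeds $L/R_0$.

We now keep $l\ge1$ and $0\le\alpha<M^2$ fixed and let $\lambda\to\lambda_\pm$. Define
\begin{equation}
\rho=1-\frac a{a_+},\qquad \delta=\frac1{c_2a_+}-1\equiv e^{-2\kappa X},\qquad \tau=\frac{\rho}{\rho+\delta},
\end{equation}
so that $X\to\infty$. The function $\epsilon$ that vanishes in the limit is $c_2a_+(\rho+\delta)$. Shift the origin of $x$ so that $\rho=e^{2\kappa x}[1+O(e^{2\kappa x})]$. For $x\le0$ we then have
\begin{equation}
[\ln(\rho+\delta)]_x=2\kappa\tau[1+O(\rho)],\qquad \tau_x=2\kappa\tau(1-\tau)[1+O(\rho)],\qquad \tau\delta\le\rho .
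\end{equation}
Substitution in Eq.~(\ref{eq:master}) shows that $V$ is a polynomial in $\tau$ with coefficients regular in $\rho$ and $\lambda$. It also gives $V=\mathcal F(\tau)+O(\rho)$ uniformly, where
\begin{equation}\label{eq:F}
\mathcal F(\tau)=\begin{cases}
l(l+1)R_c^{-2}\tau+\kappa^2\tau(2-\tau),&\text{PPN},\ \lambda\to\lambda_+,\\
l(l+1)R_c^{-2}\tau,&\text{PPL},\ \lambda\to\lambda_-,\\
\kappa^2\tau(3\tau-2),&\text{PPL},\ \lambda\to\lambda_+ .
\end{cases}
\end{equation}
In these three cases the potential develops a plateau on $-X<x<0$, of height $\omega_c^2\equiv\mathcal F(1)>0$. We treat it by matching. The mechanism is similar to the crowding of resonances between two widely separated potentials \cite{fh}.

Let $V^{\rm I}(x)=\mathcal F\big(1/(1+e^{-2\kappa x})\big)$, and let $V^{\rm II}$ be the potential at $\lambda=\lambda_\pm$. Then
\begin{equation}\label{eq:errors}
\begin{aligned}
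V(x)-V^{\rm I}(x+X)&=O(e^{2\kappa x}),&&x\le-X/2,\\
V(x)-V^{\rm II}(x)&=O(e^{-2\kappa(x+X)}),&&-X/2\le x\le0,
\end{aligned}
\end{equation}
and $V-V^{\rm II}=O(\delta(1+|x|)^{-2})$ on the rotated half-line $x=e^{i\theta}z$, $z\ge0$. Each of these errors has an absolute integral of order at most $e^{-\kappa X}$. Both $V^{\rm I}(+\infty)$ and $V^{\rm II}(-\infty)$ equal $\omega_c^2$, and the approach is exponential.

Let $\Psi^{\rm I}$ be the ingoing solution for $V^{\rm I}$ and $\Psi^{\rm II}$ the outgoing solution for $V^{\rm II}$. Take $\omega$ near a positive real $\omega_1\neq\omega_c$ and put $k=\sqrt{\omega^2-\omega_c^2}$. On the plateau the propagators of the two limiting equations are bounded by $Ce^{|{\rm Im}\,k||x-\tilde x|}$. Variation of constants and (\ref{eq:errors}) then show that at $x=-X/2$ the exact ingoing and outgoing solutions, with their derivatives, equal $\Psi^{\rm I}(x+X)$ and $\Psi^{\rm II}(x)$ up to $o(e^{|{\rm Im}\,k|X/2})$. We evaluate their Wronskian $\mathcal W$ at that point.

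Suppose first that $\omega_1<\omega_c$, and write $k=i\mu$ with ${\rm Re}\,\mu>0$. Then $\Psi^{\rm I}\sim Ae^{\mu x}$ as $x\to+\infty$ and $\Psi^{\rm II}\sim Be^{-\mu x}$ as $x\to-\infty$. Hence
\begin{equation}
e^{-\mu X}\mathcal W\to-2\mu AB
\end{equation}
uniformly near $\omega_1$. If $A$ or $B$ vanished at $\omega_1$, the corresponding solution would decay on the plateau and carry no flux. This contradicts its unit-amplitude wave at the other end. So a fixed disc around $\omega_1$ is free of QNMs for large $X$.

Suppose next that $\omega_1>\omega_c$. On the plateau $\Psi^{\rm I}\sim A_+e^{ikx}+A_-e^{-ikx}$ and $\Psi^{\rm II}\sim B_+e^{ikx}+B_-e^{-ikx}$. For $\omega-\omega_1=O(1/X)$ we obtain
\begin{equation}\label{eq:W}
\frac{\mathcal W}{2ik}=A_-B_+e^{-ikX}-A_+B_-e^{ikX}+o(1),
\end{equation}
where the coefficients may be evaluated at $\omega_1$. For real $k>0$, flux conservation gives
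\begin{equation}\label{eq:flux}
k\big(|A_-|^2-|A_+|^2\big)=k\big(|B_+|^2-|B_-|^2\big)=\omega ,
\end{equation}
so $A_-B_+\neq0$.

The analytic function $A_+$ does not vanish identically. Indeed, $kA_-$ is proportional to the Wronskian of $\Psi^{\rm I}$ with the solution asymptotic to $e^{ikx}$. It is analytic at $k=0$, because the plateau is approached exponentially and $\omega_c>0$. If $A_+\equiv0$, Eq.~(\ref{eq:flux}) would give $|kA_-|^2=k\omega$, whereas the squared modulus of an analytic function can vanish only to even order. The same argument applies to $B_-$. Thus $A_+B_-\ne0$ except at isolated $\omega_1$.

Away from those values, Rouch\'e's theorem in the variable $kX$ applies to Eq.~(\ref{eq:W}). It gives QNMs within $O(1/X)$ of $\omega_1$, with spacing $\pi/X$ in ${\rm Re}\,k$ to leading order and
\begin{equation}\label{eq:damping}
{\rm Im}\,k=-\frac1{2X}\ln\Big|\frac{A_-B_+}{A_+B_-}\Big|+o(1/X).
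\end{equation}
Their damping tends to zero as $1/\ln(1/\delta)$. The set of limits of QNMs is closed, so it also contains the exceptional values and $\omega_c$ itself.

We have proved the following. \emph{In each case of (\ref{eq:F}) and for every $l\ge1$, a positive frequency is a limit of QNMs as $\lambda\to\lambda_\pm$ if and only if it is at least $\omega_c$. For $0\le\alpha\le8M^2/9$, Eq.~(\ref{eq:limit}) expresses this band edge through the limiting shadow radii:}
\begin{align}
\omega_c^2&=\frac{l(l+1)}{R_{PPN}^2}+\kappa^2&&(\text{axial},\ \lambda\to\lambda_+),\label{eq:edge1}\\
\omega_c^2&=\frac{l(l+1)}{R_{PPL}^2}&&(\text{polar},\ \lambda\to\lambda_-).\label{eq:edge2}
\end{align}
No large-$l$ approximation enters these relations. For the Schwarzschild black hole, $R_{PPN}\to2M$ and $\kappa=1/(4M)$, so Eq.~(\ref{eq:edge1}) becomes
\begin{equation}\label{eq:edge3}
\omega_c=\frac{l+1/2}{R_{PPN}}\qquad\text{for every }l\ge1 .
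\end{equation}

In the third case of (\ref{eq:F}) the edge is $\omega_c=\kappa$ for all $l$, and it carries no information on the outer shadow. The polar modes at fixed $l$ then become arbitrarily long-lived at all frequencies above $\kappa$. In particular, the description of the strip in Sec.~\ref{s4} is not uniform as $\lambda\to\lambda_+$.

\section{CONCLUSION}\label{s6}

We have studied Weyl-coupled photons around a 4D EGB black hole without expanding in either coupling. For $0\le\alpha\le M^2$ and all admissible $\lambda$, each polarization has one photon sphere, given by Eq.~(\ref{eq:param}). The two shadow radii are monotonic in $\lambda$ and obey the bound (\ref{eq:product}). The outer shadow always shrinks with $\alpha$, while the inner one initially grows beyond the thresholds (\ref{eq:reversal}). For sufficiently negative $\alpha$ and $\lambda$ near $\lambda_+$, a stable photon sphere appears.

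Each shadow radius fixes the least damped high-frequency QNMs of its own parity through Eq.~(\ref{eq:qnm}), so the connection with QNMs is not restricted to $\lambda=0$. At the critical couplings the modes condense onto a real band. For $0\le\alpha\le8M^2/9$ the inner shadow determines the edge of this band exactly at every multipole.

These results concern a test field on a static background. Eq.~(\ref{eq:qnm}) does not cover modes with ${\rm Re}\,\omega=o(l)$, and the critical couplings lie outside the regime in which the Weyl term is a small effective correction. It would be interesting to know whether the exact band edge survives rotation.

\end{document}
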